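\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{qn}{Question}
\newcommand{\FA}{\operatorname{A}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ii}{\mathrm i}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{The top degree of alternating cocycles\\ on Fourier algebras of compact Lie groups}
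\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Choi gave the first examples of groups $G$ whose Fourier algebras carry non-zero
alternating $2$-cocycles. We determine the asymptotic size of the largest degree $d(G)$
in which a non-zero alternating cocycle exists, for all compact simple Lie groups and all
Euclidean isometry groups: it is $\frac12\dim G-O((\dim G)^{3/4})$. We also show that the
exact formula $d(G)=\lfloor\frac12\dim G\rfloor$ fails for $\SU(n)$ whenever $n\ge3$ is odd.

The cocycles are Jacobian determinants, which we prove to be absolutely integrable. The
proof combines an integral estimate for invariant polynomials in the gradient of a
function with an inequality for the eigenvalue gaps in a parallelepiped of Hermitian matrices.
\end{abstract}

\section{Introduction}

\subsection{Background and the main result}

Functions in the Fourier algebra $\FA(G)$ of a non-abelian Lie group are differentiable in
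a weak, averaged sense. This was discovered by Johnson \cite{J94}, who used the Schur
orthogonality relations to obtain non-zero derivations $\FA(G)\to\FA(G)^*$ for $\SO(3)$ and
$\SU(2)$. Following work of Forrest and Runde \cite{FR}, Choi and Ghandehari \cite{CG},
and Lee, Ludwig, Samei and Spronk \cite{LLSS}, Losert \cite{Los} proved that such
derivations exist precisely when the identity component of $G$ is non-abelian.

Alternating cocycles, studied for commutative Banach algebras in \cite{J97}, record how
many independent derivatives can be multiplied together. For a locally compact group $G$ put
\[
d(G)=\sup\{k\ge1:\mathcal Z^k_{\rm alt}(\FA(G),\FA(G)^*)\ne0\},\qquad \sup\emptyset=0 .
\]
Non-zero alternating cocycles then exist in each degree from $1$ to $d(G)$. Choi's main
theorem \cite[Theorem 1.1]{Choi} says that $d(G)\ge2$ when $n\ge4$ and $G$ is $\SU(n)$,
$\SL(n,\R)$ or $\Isom(\R^n)$. In \cite[\S7]{Choi} he proposes using higher degrees to
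attach a dimension to $\FA(G)$. We compute $d(G)$ to leading order for two of his three
families, and for all the other compact simple groups.

\begin{thm}\label{t:main}
Let $G$ be a compact connected Lie group with simple Lie algebra, or let $G=\Isom(\R^n)$.
Put $D=\dim G$. Then
\[
\tfrac12D-8D^{3/4}\le d(G)\le\tfrac12D .
\]
For the special unitary groups, with $n\ge2$,
\[
\tfrac12n^2-7n^{3/2}\le d(\SU(n))\le\lfloor\tfrac12n^2\rfloor-1 .
\]
\end{thm}

Thus $d(G)/\dim G\to\frac12$ in these families. Arbitrary compact connected Lie groups are
treated in Corollary~\ref{c:compact}. The main content is the lower bound: the inequality
$d(G)\le\frac12\dim G$ comes from a scaling argument and holds for every Lie group.

The lower bounds are informative only for large groups, and we do not obtain the exact
value of $d(G)$. For $\SL(n,\R)$, restriction to $\SO(n)$ gives
$d(\SL(n,\R))\ge\frac14n^2-O(n^{3/2})$, which leaves the leading constant undetermined.

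\subsection{An outline of the difficulties and the method}

Choi's cocycles are built from derivations on two commuting subgroups, using operator
space tensor products. A compact group contains at most $\operatorname{rank}G$ mutually
commuting non-abelian connected closed subgroups, so taking one derivative from each cannot
bring us close to $\frac12\dim G$. We work instead on the whole group, and prove that
\begin{equation}\label{e:jac}
\int_G\bigl|\det(\partial_{Y_b}f_a)_{a,b=1}^k\bigr|\le C\prod_{a=1}^k\norm{f_a}_{\FA(G)}
\end{equation}
for a suitable set of root vectors $Y_1,\dots,Y_k$.

For $\SU(n)$, Hadamard's inequality is of no use here when $k$ has order $n^2$: the
functions $g\mapsto g_{11}^N$ have norm one in the Fourier algebra, but their gradients are
unbounded in $L^k$ as soon as $k>n-1$. The way out is to regard the gradient of a real
function as a Hermitian matrix, and to measure its size by the product of its eigenvalue
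gaps. We show that a power of this product, with exponent close to $1$, is integrable.
It then remains to dominate the Jacobian of $f_1,\dots,f_k$ by the gaps of the gradient of
a \emph{single} linear combination $\sum t_af_a$. That is a question about matrices, and
our answer is as follows.

\begin{thm}\label{t:matrix-intro}
Let $n\ge100$, $J=\lfloor n-7\sqrt n-8\rfloor$ and $k=J(J+1)/2$. Given traceless Hermitian
$n\times n$ matrices $\mu_1,\dots,\mu_k$, let $w(\mu_1,\dots,\mu_k)$ be the $k\times k$
determinant formed from their entries in the positions $(i,j)$ with $j-i\ge n-J$. Then
\[
|w(\mu_1,\dots,\mu_k)|\le C_n\max_{t\in[-1,1]^k}\ \prod_{i<j}
\bigl(1+|\lambda_i(t)-\lambda_j(t)|\bigr)^{1-6/n},
\]
where $\lambda_1(t),\dots,\lambda_n(t)$ are the eigenvalues of $\sum t_a\mu_a$.
\end{thm}

This is a quantitative relative of the dimension bounds for spaces of nilpotent matrices
\cite{Ger,DKK,PY}, and we borrow from that subject the device of degenerating a subspace
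under a torus. The additional difficulty is that eigenvalues may cluster at many different
scales, around centres that depend non-linearly on $t$. We deal with it by shrinking the
parallelepiped until about $\sqrt n$ eigenvectors are almost fixed.

\subsection{Plan of the paper}

Section~\ref{s:prelim} fixes notation. The integral estimate is proved in
Section~\ref{s:grad}, and Theorem~\ref{t:matrix-intro}, with its orthogonal and symplectic
versions, in Section~\ref{s:matrix}. These are combined in Section~\ref{s:construct} to
give the lower bounds. The upper bounds are proved in Section~\ref{s:upper}, and
Section~\ref{s:further} lists what remains open.

\section{Preliminaries}\label{s:prelim}

\subsection{Conventions and notation}

The letters $c$ and $C$ denote positive constants which may change from line to line. In
Sections~\ref{s:grad}--\ref{s:construct} they, and the constants in $O(1)$, depend only on
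the group and on any polynomial that has been fixed. In Section~\ref{s:matrix} they depend
only on $n$. Matrices carry the operator norm, and $\Lambda^j\nu$ is the $j$th exterior
power of $\nu$.

We often use the equivalence of all norms on the polynomials of bounded degree in a fixed
number of variables. For a fixed number of such polynomials and a fixed cube $Q$,
compactness of the unit sphere also gives
\begin{equation}\label{e:prod}
\prod\nolimits_s\sup\nolimits_Q|P_s|\le C\sup\nolimits_Q\prod\nolimits_s|P_s| .
\end{equation}

\subsection{Fourier algebras and alternating cocycles}

The algebra $\FA(G)$ is the quotient of the Banach space projective tensor product of
$L^2(G)$ with itself under the map sending a kernel $K$ to $g\mapsto\int K(g^{-1}y,y)\,dy$.
Translations and complex conjugation are isometries. If $G$ is a Lie group then
$C_c^\infty(G)$ is a dense subalgebra \cite[(3.26)]{Eym}, and the inclusion is continuous
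by the closed graph theorem. If $G$ is compact, with Haar measure of mass one, and $u_\pi$
is the component of $u$ in the coefficient space of an irreducible representation $\pi$,
then Schur orthogonality gives
\begin{equation}\label{e:schur}
\norm u_{\FA(G)}=\sum\nolimits_\pi\norm{u_\pi}_{\FA(G)},\qquad
\norm{u_\pi}_2\le(\dim\pi)^{-1/2}\norm{u_\pi}_{\FA(G)} .
\end{equation}

All cocycles are bounded. By \cite[Theorem 2.5]{J97}, the elements of
$\mathcal Z^k_{\rm alt}(\FA(G),\FA(G)^*)$ are the bounded alternating $k$-linear maps
$\FA(G)^k\to\FA(G)^*$ that are derivations in each variable. Freezing a variable shows that
if this space is non-zero for some $k\ge2$, then it is non-zero for $k-1$. For a closed
subgroup $H$, restriction $\FA(G)\to\FA(H)$ is surjective by Herz's theorem
\cite[\S2.6]{KL}. Pulling back cocycles therefore gives
\begin{equation}\label{e:subgroup}
d(H)\le d(G).
\end{equation}

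\subsection{Three families of Lie algebras}

By a \emph{model} of size $n$ we mean one of the following subalgebras $\g$ of $\mathfrak{su}(n)$.
\begin{itemize}
\item Type A: $\g=\mathfrak{su}(n)$. We put $r=n$ and $\kappa=1$.
\item Types C and D: $n=2r\ge4$ and $\g=\{X\in\mathfrak u(n):X^\top\Omega+\Omega X=0\}$,
where $\Omega$ is anti-diagonal with entries $\pm1$, skew-symmetric in type C and symmetric
in type D. Thus $\g\cong\mathfrak{sp}(r)$ or $\mathfrak{so}(2r)$. We put $\kappa=2$.
\end{itemize}
The space $\ii\g$ consists of traceless Hermitian matrices. Its diagonal elements are
$\diag(x_1,\dots,x_n)$ in type A and $\diag(x_1,\dots,x_r,-x_r,\dots,-x_1)$ otherwise, and
they span a Cartan subalgebra of $\g_\C$.

In type A the root vectors $e_\alpha$ are the matrix units $e_{ij}$, $i\ne j$. In the other
types, writing $i'=n+1-i$, they are $e_{ij}\pm e_{j'i'}$ with $j\ne i,i'$, together with the
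$e_{ii'}$ in type C. In each case $e_\alpha$ is supported on a single diagonal
$\{j-i=\text{const}\}$, and we call the constant the \emph{level} of $\alpha$. We write
$X_\alpha$ for the coefficient of $e_\alpha$ in $X\in\g_\C$.

\subsection{Gap metrics}

A \emph{gap metric} on $\{1,\dots,n\}$ is a symmetric array $\ell$ of the form
\[
\ell_{ii}=0,\qquad \ell_{ij}=\max_{i\le a<j}\gamma_a\quad(i<j),
\]
where $\gamma_1,\dots,\gamma_{n-1}\ge0$. It satisfies the ultrametric inequality. For
$s\ge0$ the \emph{$s$-classes} $[j]_s=\{i:\ell_{ij}\le s\}$ partition $\{1,\dots,n\}$ into
intervals, and
\begin{equation}\label{e:layer}
\ell_{ij}=\int_0^\infty\mathbf 1\{i\notin[j]_s\}\,ds .
\end{equation}
Put $|\ell|=\sum_{i<j}\ell_{ij}$. The largest $\gamma_a$ separates at least $n-1$ pairs, so
$|\ell|\ge(n-1)\ell_{1n}$.

The gap metric \emph{of} a sequence $\lambda_1\ge\dots\ge\lambda_n$ is the one with
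$\gamma_a=\log(1+\lambda_a-\lambda_{a+1})$. It satisfies
$\ell_{ij}\le\log(1+|\lambda_i-\lambda_j|)\le\ell_{ij}+\log n$. For a Hermitian matrix $\mu$
with these eigenvalues we put
\[
\cE(\mu)=\sum_{i<j}\log(1+|\lambda_i-\lambda_j|).
\]

\section{Invariant polynomials in the gradient}\label{s:grad}

Let $G$ be compact, connected and semisimple. Fix an invariant symmetric bilinear form on
$\g_\C$ that is positive definite on $\ii\g$, taking $\operatorname{tr}(XY)$ in the models,
and use it to identify $\g_\C$ with its dual. Let $\partial_X$ be the left-invariant
derivative along $X$. For $f\in C^\infty(G)$ define $\nabla f:G\to\g_\C$ by
$\partial_Xf=\ii(X,\nabla f)$. When $f$ is real, $\nabla f$ takes values in $\ii\g$.

Let $\mathfrak t$ be the Lie algebra of a maximal torus. Call an invariant polynomial $P$ on
$\ii\g$ \emph{admissible} if all its homogeneous components are non-negative and
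\[
P(x)\le C\prod_{\alpha>0}(1+|\alpha(x)|)\qquad(x\in\ii\mathfrak t).
\]
As in \cite{J94}, the proof of the next result sets the growth of a differential operator
against the factor $\dim\pi$ in \eqref{e:schur}.

\begin{prop}\label{p:integral}
If $P$ is admissible, then $\int_GP(\nabla f)\le C$ for all real $f\in C^\infty(G)$ with
$\norm f_{\FA(G)}\le1$.
\end{prop}

\begin{proof}
Let $p$ be the component of $P$ of degree $h\ge1$. The Harish-Chandra isomorphism
\cite[Chapter V]{Kn} provides a central element $Z$ of the enveloping algebra, of degree at
most $h$ and with leading term $p\in S^h(\g_\C)$, which acts by the scalar $p(\lambda+\rho)$
in the representation $\pi_\lambda$ of highest weight $\lambda$. Here $\rho$ is half the sum
of the positive roots. By admissibility and Weyl's dimension formula,
\[
0\le p(\lambda+\rho)\le C\prod_{\alpha>0}\frac{(\alpha,\lambda+\rho)}{(\alpha,\rho)}
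=C\dim\pi_\lambda .
\]
Regard $Z$ as a left-invariant differential operator. By \eqref{e:schur}, for smooth $u,v$,
\begin{equation}\label{e:Z}
\Bigl|\int_G(Zu)\bar v\Bigr|\le C\sum_\pi\dim\pi\,\norm{u_\pi}_2\norm{v_\pi}_2
\le C\norm u_{\FA(G)}\norm v_{\FA(G)} .
\end{equation}
The $h$-fold commutator of $Z$ with multiplication by $f$ is multiplication by
$h!\,p(\ii\nabla f)$. Applying it to the constant function $1$ gives
\[
h!\,\ii^h\,p(\nabla f)=\sum_{j=0}^h(-1)^{h-j}\binom hj f^{h-j}Z(f^j).
\]
Integrate, and use \eqref{e:Z} together with $\norm{f^j}_{\FA(G)}\le1$.
\end{proof}

Since $P\ge0$, this is an $L^1$ estimate. To exploit it we need an admissible polynomial
that is nearly as large as the definition allows. We obtain one by squaring half of the roots.

\begin{lem}\label{l:colour}
Let $\ell$ be a gap metric on $\{1,\dots,r\}$, and let $\eps\in\{\pm1\}^r$ satisfy
$|\sum\eps_i|\le1$. Then
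\[
2\sum_{i<j,\ \eps_i=\eps_j}\ell_{ij}\le|\ell| .
\]
If $\eps_i=(-1)^i$, the left side is at least $(1-2/r)|\ell|$.
\end{lem}

\begin{proof}
The left side equals $|\ell|+\sum_{i<j}\eps_i\eps_j\ell_{ij}$. Fix $s$, and let
$b_1,\dots,b_q$ be the sums of $\eps$ over the $s$-classes. The sum of $\eps_i\eps_j$ over
pairs $i<j$ lying in different classes is
\[
\tfrac12\Bigl(\bigl(\sum b_a\bigr)^2-\sum b_a^2\Bigr).
\]
This is at most $0$, since the $b_a$ are integers and $|\sum b_a|\le1$, and it vanishes if
$q=1$. For alternating signs it is at least $-q/2$, because the classes are intervals. If
$q\ge2$, the number of pairs in different classes is at least $r(q-1)/2\ge rq/4$. Both
assertions follow on integrating over $s$ by \eqref{e:layer}.
\end{proof}

\begin{prop}\label{p:poly}
Each model has an admissible polynomial $P$ such that
\[
\exp\bigl((1-6/n)\cE(\mu)\bigr)\le C\,P(\mu)^\kappa\qquad(\mu\in\ii\g).
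\]
\end{prop}

\begin{proof}
For $1\le i<j\le r$ put $u_{ij}=1+(x_i-x_j)^2$ in type A, and
$u_{ij}=(1+(x_i-x_j)^2)(1+(x_i+x_j)^2)$ in types C and D. On diagonal matrices define
\[
P=\sum_{\eps\in\{\pm1\}^r,\ |\sum\eps_i|\le1}\ \ \prod_{i<j,\ \eps_i=\eps_j}u_{ij}.
\]
This is invariant under the Weyl group, so it extends to an invariant polynomial on $\ii\g$
by Chevalley's restriction theorem. Its homogeneous components are sums of squares on
diagonal matrices, and so are non-negative everywhere.

Put $L=\frac12\sum_{i<j}\log u_{ij}$, so that $e^L\le\prod_{\alpha>0}(1+|\alpha(x)|)$. By
symmetry we may suppose that $x_1\ge\dots\ge x_r$, and also that $x_r\ge0$ in types C and D.
Let $\ell$ be the gap metric of this sequence. In type A we have
$\log u_{ij}=2\ell_{ij}+O(1)$. In types C and D we have
$\log u_{ij}=2\ell_{ij}+2\ell'_{ij}+O(1)$, where $\ell'_{ij}=\log(1+x_i)$ for $i<j$; this is
the gap metric with $\gamma_a=\log(1+x_a)$. In all cases Lemma~\ref{l:colour} gives
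\[
(1-2/r)L-C\le\log P\le L+C .
\]
Hence $P$ is admissible. In type A, $\cE=L+O(1)$ and we are done. In types C and D,
\[
\cE=2L+\sum_i\log(1+x_i)+O(1)\le2L+\frac{2|\ell'|}{r-1}+C\le\frac{2r}{r-1}L+C .
\]
So $2\log P\ge(1-2/r)(1-1/r)\cE-C\ge(1-6/n)\cE-C$.
\end{proof}

\section{Eigenvalue gaps in a parallelepiped of Hermitian matrices}\label{s:matrix}

Throughout this section $\g$ is a model of size $n\ge100$, and
\[
J=\lfloor n-7\sqrt n-8\rfloor,\qquad m=\lceil\sqrt{12n}\,\rceil .
\]
Since $m+12n/m\le7\sqrt n+1$, we have $J+1\le n-m-12n/m-6$, and hence
\begin{equation}\label{e:param}
J+1\le n-m,\qquad\frac{J+1}{n-m}+\frac{12}m\le1-\frac6n .
\end{equation}
Let $\alpha_1,\dots,\alpha_k$ be the roots of level at least $n-J$, and put
\[
w(\nu_1,\dots,\nu_k)=\det\bigl((\nu_a)_{\alpha_b}\bigr)_{a,b=1}^k\qquad(\nu_a\in\g_\C).
\]
The $J$ diagonals involved contain $J(J+1)/2$ positions, at most $J$ of which lie on the
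anti-diagonal. Therefore
\begin{equation}\label{e:k}
k\ge\frac{J(J-1)}{2\kappa}\ge\frac{(n-7\sqrt n-10)^2}{2\kappa}
\ge\frac{n^2+n-14n^{3/2}}{2\kappa}.
\end{equation}
Theorem~\ref{t:matrix-intro} is the type A case of the following statement.

\begin{thm}\label{t:matrix}
Let $\mu_1,\dots,\mu_k\in\ii\g$, and write $\mu(t)=\sum t_a\mu_a$. Then
\[
|w(\mu_1,\dots,\mu_k)|^\kappa\le C\max_{t\in[-1,1]^k}\exp\bigl((1-6/n)\,\cE(\mu(t))\bigr).
\]
\end{thm}

\subsection{Two lemmas}

The first lemma bounds $w$ by minors. It uses the torus degeneration mentioned in the
introduction; compare \cite{DKK}.

\begin{lem}\label{l:minors}
Let $\nu_1,\dots,\nu_k\in\g_\C$ and $1\le M_1\le\dots\le M_J$. Suppose that
$\norm{\Lambda^j(\sum z_a\nu_a)}\le M_j$ for all $j\le J$ and all complex $z_a$ with
$|z_a|\le1$. Then
\[
|w(\nu_1,\dots,\nu_k)|^\kappa\le CM_J\prod_{j=1}^JM_j .
\]
\end{lem}

\begin{proof}
Perturb $\diag(n-1,n-3,\dots,1-n)$ rationally inside $\g_\C$ and clear denominators. This
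gives an integer diagonal matrix $H\in\g_\C$ on which distinct roots take distinct values,
with roots of higher level taking larger values. After renumbering,
$\alpha_1(H)>\dots>\alpha_k(H)>0$ are the $k$ largest eigenvalues of $\ad H$ on $\g_\C$.

We may assume $w(\nu_1,\dots,\nu_k)\ne0$. Perform Gaussian elimination, choosing at each
stage a pivot of largest modulus. This produces linear combinations $\nu_1',\dots,\nu_k'$ of
the $\nu_a$, with coefficients of modulus at most $2^k$, such that
\[
(\nu'_a)_{\alpha_b}=0\quad(b<a),\qquad
|w(\nu_1,\dots,\nu_k)|=\prod_a|y_a|,\quad\text{where }y_a=(\nu'_a)_{\alpha_a}.
\]
For $I\subseteq\{1,\dots,k\}$ the matrix
\[
Y_I(\tau)=\tau^{-H}\Bigl(\sum_{a\in I}\tau^{\alpha_a(H)}\nu_a'\Bigr)\tau^{H}
\]
is then a polynomial in $\tau$, with $Y_I(0)=\sum_{a\in I}y_ae_{\alpha_a}$. As $\tau^H$ is
unitary when $|\tau|=1$, the maximum principle gives $\norm{\Lambda^jY_I(0)}\le CM_j$.
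Consequently, if $Y_I(0)$ has at most $j$ non-zero entries, lying in distinct rows and
columns, then their product has modulus at most $CM_j$.

Apply this to the roots of level $n-j$, whose diagonal has $j$ positions, for each $j\le J$.
In type C apply it once more, with $j=J$, to those $\alpha_a$ whose root vectors lie on the
anti-diagonal. In the product of these inequalities each $|y_a|$ occurs exactly $\kappa$ times.
\end{proof}

The second lemma will select polynomials that are small on most of a given spectrum. Its
proof uses the greedy ordering of Leja \cite{Leja}, whose ultrametric form is familiar from
Bhargava's work \cite{Bh}.

\begin{lem}\label{l:leja}
Let $\ell$ be a gap metric on $\{1,\dots,n\}$, and let $B$ be a subset that meets every
interval of $m$ indices. Put
\[
F_j=\min_\sigma\ \max_{|I|=j}\ \sum_{i\in I}\sum_{b\in B}\sigma_b\ell_{ib},
\]
where $\sigma$ runs over probability vectors on $B$ and $I$ over subsets of
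$\{1,\dots,n\}$. Then $0\le F_1\le\dots\le F_n$, and $F_1+\dots+F_{n-m}\le|\ell|$.
\end{lem}

\begin{proof}
Monotonicity holds because $\ell\ge0$. List the indices as $z_1,\dots,z_n$, choosing
$z_{h+1}$ outside $Z_h=\{z_1,\dots,z_h\}$ so as to maximize
$L_h=\sum_{z\in Z_h}\ell_{z,z_{h+1}}$. Then $L_1+\dots+L_{n-1}=|\ell|$. It therefore suffices
to prove $F_j\le L_h$, where $j\le n-m$ and $h=j+m-1$.

By the minimax theorem,
\[
F_j=\max_\theta\ \min_{b\in B}\ \sum_i\theta_i\ell_{ib},
\]
where $\theta\in[0,1]^n$ has total mass $j$. Fix such a $\theta$, and increase it to some
$\theta'\in[0,1]^n$ of mass $h$. We view both as measures. Call a set $S$ of indices
\emph{good} if $S\not\subseteq Z_h$ and $\theta'(S)\ge|S\cap Z_h|$. The whole index set is
good. In any partition of a good set some part is good, because the parts $S$ contained in
$Z_h$ satisfy $\theta'(S)\le|S\cap Z_h|$. Descending through the finitely many partitions
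into $s$-classes, we find $y\notin Z_h$ such that $[y]_s$ is good for every $s\ge0$.

Choose $b\in B$ with $\ell_{by}$ minimal. We claim that
\[
\theta\bigl(\{1,\dots,n\}\setminus[b]_s\bigr)\le\bigl|Z_h\setminus[y]_s\bigr|\qquad(s\ge0).
\]
If $s\ge\ell_{by}$ then $[b]_s=[y]_s$, and the claim follows from goodness by taking
complements. If $s<\ell_{by}$ then the interval $[y]_s$ misses $B$, so it has at most $m-1$
elements, and the right side is at least $j$. This proves the claim. Integrating it by
\eqref{e:layer} gives $\sum_i\theta_i\ell_{ib}\le\sum_{z\in Z_h}\ell_{zy}\le L_h$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:matrix}}

Let $Q=[-1,1]^k$, and let $\lambda_1(t)\ge\dots\ge\lambda_n(t)$ be the eigenvalues of
$\mu(t)$. No constant below depends on the matrices $\mu_a$.

\paragraph{Step 1: a cube on which the gaps are stable.}
Put $N=\binom n2$. Let $p_1(t),\dots,p_N(t)$ be the elementary symmetric functions of the
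numbers $g_{ij}(t)=1+(\lambda_i(t)-\lambda_j(t))^2$, $i<j$, and let $p_0=1$. These are
positive polynomials in $t$ of degree at most $2N$. By \eqref{e:prod} there is a point of $Q$
at which $p_h\ge c\sup_Qp_h$ for every $h$. The gradient of $p_h$ on $Q$ is at most
$C\sup_Qp_h$. Hence these inequalities persist, with a smaller $c$, on a cube
$Q'\subseteq Q$ whose side $\delta>0$ depends only on $n$.

The $h$th largest of the $g_{ij}(t)$ is comparable to $p_h(t)/p_{h-1}(t)$, and so varies by
a bounded factor on $Q'$. Thus each $\log g_{ij}$ maps $Q'$ into a union of $N$ intervals of
bounded length. Since $\log g_{ij}$ is continuous and $Q'$ is connected, its oscillation on
$Q'$ is at most $C$.

\paragraph{Step 2: choosing a base point.}
Consider the operator $R(t)=(1+\ii\ad\mu(t))^{-1}$ on $M_n(\C)$ with the Hilbert--Schmidt
norm. It is a contraction for real $t$. The real and imaginary parts of its entries in a
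fixed orthonormal basis are rational functions of bounded degree, bounded by $1$. On any
line such a function has a bounded number of intervals of monotonicity, and hence total
variation at most $C$. Thus $\int_Q\sum_a\norm{\partial R/\partial t_a}\le C$. So there is a
point $t_0$, in the cube concentric with $Q'$ and of half its side, at which
\begin{equation}\label{e:resolvent}
\norm{R(t_0)\,(\ad\mu_a)\,R(t_0)}=\norm{(\partial R/\partial t_a)(t_0)}\le C
\qquad(1\le a\le k).
\end{equation}

Write $A=\mu(t_0)$ and $\lambda_i=\lambda_i(t_0)$. Let $\xi_1,\dots,\xi_n$ be corresponding
orthonormal eigenvectors, and let $\ell$ be the gap metric of $(\lambda_i)$. Then
$|\ell|\le\cE(A)$, and by Step~1
\begin{equation}\label{e:stable}
c\,e^{\ell_{ij}}\le1+|\lambda_i(t)-\lambda_j(t)|\le Ce^{\ell_{ij}}\qquad(t\in Q').
\end{equation}
In the basis $(\xi_i)$, the operator $R(t_0)$ divides the $(i,b)$ entry of a matrix by
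$1+\ii(\lambda_i-\lambda_b)$. Applying the operator in \eqref{e:resolvent} to the projection
onto $\C\xi_b$ therefore gives the first of the estimates
\begin{equation}\label{e:entries}
|\langle\mu_a\xi_b,\xi_i\rangle|\le Ce^{\ell_{ib}}\quad(i\ne b),\qquad
|\langle\mu_a\xi_b,\xi_b\rangle|\le Ce^{\ell_{1n}} .
\end{equation}
For the second, $\mu(t)$ is traceless, so
$\norm{\mu(t)}\le\lambda_1(t)-\lambda_n(t)\le Ce^{\ell_{1n}}$ on $Q'$. Taking differences
gives $\norm{\mu_a}\le Ce^{\ell_{1n}}$.

\paragraph{Step 3: shrinking the parallelepiped.}
The numbers $\ell_{1n}+2\sum_i\ell_{ib}$, for $1\le b\le n$, have sum
$n\ell_{1n}+4|\ell|\le6|\ell|$. Hence some residue class $B\subseteq\{1,\dots,n\}$ modulo $m$
satisfies
\[
\sum_{b\in B}\Bigl(\ell_{1n}+2\sum_i\ell_{ib}\Bigr)\le\frac6m|\ell| .
\]
Define a quadratic form on $\R^k$ by
\[
q(u)=|u|^2+\sum_{b\in B}\norm{\mu(u)\xi_b}^2 .
\]
For each $b$, the term $\norm{\mu(u)\xi_b}^2$ is a sum of squares of real linear forms: the
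real and imaginary parts of $\langle\mu(u)\xi_b,\xi_i\rangle$ for $i\ne b$, and
$\langle\mu(u)\xi_b,\xi_b\rangle$. Hadamard's inequality implies
$\det(1+\sum v_sv_s^\top)\le\prod(1+|v_s|^2)$, so \eqref{e:entries} gives
$(\det q)^{1/2}\le Ce^{6|\ell|/m}$. Take a $q$-orthonormal basis $u_1,\dots,u_k$ and put
$\nu_a=\mu(u_a)$. Then
\begin{equation}\label{e:loss}
|w(\mu_1,\dots,\mu_k)|=(\det q)^{1/2}|w(\nu_1,\dots,\nu_k)|
\le Ce^{6|\ell|/m}|w(\nu_1,\dots,\nu_k)| .
\end{equation}

\paragraph{Step 4: the spectrum is now held in place.}
Let $\nu=\sum s_a\nu_a$, where $s\in\R^k$ and $|s|\le\delta/4$. For $\tau\in[-1,1]$ we have
$A+\tau\nu\in\mu(Q')$. Write $\lambda_1^\tau\ge\dots\ge\lambda_n^\tau$ for the eigenvalues of
this matrix. We claim that
\begin{equation}\label{e:pinned}
|\lambda_i^\tau-\lambda_b|\le Ce^{\ell_{ib}}\qquad(1\le i\le n,\ b\in B,\ |\tau|\le1).
\end{equation}
Fix $b\in B$. Since $\norm{\nu\xi_b}\le|s|\le1$, the Hermitian matrix $A+\tau\nu$ has an
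eigenvalue within $1$ of $\lambda_b$. So the closed sets
$T_j=\{\tau\in[-1,1]:|\lambda_j^\tau-\lambda_b|\le1\}$ cover $[-1,1]$, and $0\in T_b$. If
$T_i$ meets $T_j$ then $\ell_{ij}\le C$ by \eqref{e:stable}. By connectedness, every
non-empty $T_j$ is joined to $T_b$ by a chain of such intersections, and so
$\ell_{jb}\le C$. For $\tau\in T_j$, \eqref{e:stable} now gives
\[
|\lambda_i^\tau-\lambda_b|\le1+|\lambda_i^\tau-\lambda_j^\tau|
\le Ce^{\ell_{ij}}\le Ce^{\ell_{ib}},
\]
as claimed.

\paragraph{Step 5: bounding the minors.}
Keep $\nu$ as in Step 4. Let $\sigma_b=n_b/M$, $b\in B$, be a rational probability vector,
and put $\varphi(x)=\prod_{b\in B}(x-\lambda_b)^{n_b}$. By \eqref{e:pinned}, for $|\tau|\le1$,
\[
\norm{\Lambda^j\varphi(A+\tau\nu)}=\max_{|I|=j}\prod_{i\in I}|\varphi(\lambda_i^\tau)|
\le C^{jM}\exp\Bigl(M\max_{|I|=j}\sum_{i\in I}\sum_{b\in B}\sigma_b\ell_{ib}\Bigr).
\]
The operator on the left is a polynomial in $\tau$ of degree at most $jM$, in which the
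coefficient of $\tau^{jM}$ is $(\Lambda^j\nu)^M$. By Chebyshev's bound for leading
coefficients, the norm of this coefficient is at most $2^{jM}$ times the supremum over
$[-1,1]$. Since $\nu$ is Hermitian, that norm equals $\norm{\Lambda^j\nu}^M$. On taking $M$th
roots we get a constant independent of $M$. Taking the infimum over $\sigma$, we conclude that
\[
\norm{\Lambda^j\nu}\le Ce^{F_j},
\]
with $F_j$ as in Lemma~\ref{l:leja}. By equivalence of norms on polynomials, the same bound
holds, with a larger $C$, for $\nu=\sum z_a\nu_a$ with complex $|z_a|\le1$.

Lemmas~\ref{l:minors} and~\ref{l:leja}, including the monotonicity of the $F_j$, now give
\[
|w(\nu_1,\dots,\nu_k)|^\kappa\le C\exp(F_1+\dots+F_{J+1})
\le C\exp\Bigl(\frac{J+1}{n-m}|\ell|\Bigr).
\]
Combining this with \eqref{e:loss}, $\kappa\le2$ and \eqref{e:param}, we obtain
$|w(\mu_1,\dots,\mu_k)|^\kappa\le Ce^{(1-6/n)|\ell|}$. Since $|\ell|\le\cE(\mu(t_0))$, the
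theorem is proved.\qed

\section{Constructing the cocycles}\label{s:construct}

\begin{thm}\label{t:jacobian}
Let $G$ be a compact connected Lie group whose Lie algebra is a direct sum of models $\g_s$,
each of size at least $100$. Let $w_s$ be the form attached to $\g_s$ in
Section~\ref{s:matrix}, and let $k_s$ be its degree. Put $w=\bigwedge_sw_s$ and $k=\sum_sk_s$.
Then
\[
\int_G|w(\nabla f_1,\dots,\nabla f_k)|\le C\prod_{a=1}^k\norm{f_a}_{\FA(G)}
\qquad(f_a\in C^\infty(G)).
\]
The map $(f_1,\dots,f_k)\mapsto w(\nabla f_1,\dots,\nabla f_k)$ extends to a non-zero
alternating $k$-cocycle on $\FA(G)$ with values in $L^1(G)\subseteq\FA(G)^*$.
\end{thm}

\begin{proof}
Let $P_s$ be the polynomial given by Proposition~\ref{p:poly} for $\g_s$, viewed as a
function on $\ii\g$. The product $P=\prod_sP_s$ is admissible. Let
$\mu_1,\dots,\mu_k\in\ii\g$, $\mu(t)=\sum t_a\mu_a$ and $Q=[-1,1]^k$. Expand the wedge product,
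and apply Theorem~\ref{t:matrix} and Proposition~\ref{p:poly} to each factor of each term.
With \eqref{e:prod} and equivalence of norms, this yields
\begin{equation}\label{e:pointwise}
|w(\mu_1,\dots,\mu_k)|\le C\prod_s\sup_{t\in Q}P_s(\mu(t))
\le C\sup_{t\in Q}P(\mu(t))\le C\int_QP(\mu(t))\,dt .
\end{equation}

By multilinearity it suffices to prove the estimate for real $f_a$ of norm at most $1/k$.
Then $f_t=\sum t_af_a$ is real and has norm at most $1$ for $t\in Q$. Apply
\eqref{e:pointwise} with $\mu_a=\nabla f_a(g)$ and integrate over $g$. By
Proposition~\ref{p:integral},
\[
\int_G|w(\nabla f_1,\dots,\nabla f_k)|\le C\int_Q\int_GP(\nabla f_t(g))\,dg\,dt\le C .
\]
On smooth functions our map is alternating and is a derivation in each variable. Both
properties pass to its continuous extension. It is non-zero because $w\ne0$ and the vectors
$\nabla f_a(e)\in\g_\C$ can be prescribed freely.
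\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{t:main}]
For $\SU(n)$ with $n\ge100$, Theorem~\ref{t:jacobian} and \eqref{e:k} give
$d(\SU(n))\ge\frac12n^2-7n^{3/2}$. For smaller $n$ this bound is negative.

The general bound is vacuous unless $D>16^4$. A compact simple Lie algebra of such dimension
is either a model of size $n\ge100$, or is $\mathfrak{so}(n+1)$ with $n\ge100$ even, in which
case it contains the model $\mathfrak{so}(n)$. Connected semisimple subgroups of compact Lie
groups are closed, so \eqref{e:subgroup} applies. In type A we have $D=n^2-1$ and
$7n^{3/2}\le8D^{3/4}$. In the remaining cases $D=n(n\pm1)/2\ge n^2/3$, and \eqref{e:k} gives
\[
d(G)\ge\tfrac14n(n+1)-\tfrac72n^{3/2}\ge\tfrac12D-8D^{3/4}.
\]
Finally, $\Isom(\R^n)$ has $D=n(n+1)/2$ and contains $\SO(2\lfloor n/2\rfloor)$. So, when $D>16^4$,
\[
d(\Isom(\R^n))\ge\tfrac14n(n-1)-\tfrac72n^{3/2}\ge\tfrac12D-4n^{3/2}\ge\tfrac12D-8D^{3/4}.
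\qedhere
\]
\end{proof}

\section{Obstructions in high degree}\label{s:upper}

In this section $G$ is any Lie group. Let $\fz$ be a subalgebra of $\g$, and let $\fs$ be its
orthogonal complement for some inner product. For $0<\eps\le1$ let $\delta_\eps$ act as $1$ on
$\fz$ and as $\eps$ on $\fs$. Given a small ball $U$ about $0$ in $\g$, a function
$\chi\in C_c^\infty(U)$ and a real functional $\phi\in\g^*$, define
\[
f^\eps_{\chi,\phi}(\exp\delta_\eps X)=\chi(X)\,e^{\ii\phi(\delta_\eps X)/\eps^2}\qquad(X\in U),
\]
and put $f^\eps_{\chi,\phi}=0$ elsewhere on $G$.

\begin{lem}\label{l:test}
If $U$ is small enough and $\phi$ vanishes on $[\fz,\g]$, then
$\sup_\eps\norm{f^\eps_{\chi,\phi}}_{\FA(G)}<\infty$.
\end{lem}

\begin{proof}
Write $X*Y=\log(\exp X\exp Y)$. For $X,Y$ near $0$, both
\[
m_\eps(X,Y)=\delta_\eps^{-1}(\delta_\eps X*\delta_\eps Y),\qquad
c_\eps(X,Y)=\eps^{-2}\phi(\delta_\eps X*\delta_\eps Y-\delta_\eps X-\delta_\eps Y)
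\]
extend smoothly to $\eps=0$. This follows from the Baker--Campbell--Hausdorff series: for
$m_\eps$ because $\fz$ is a subalgebra, and for $c_\eps$ because an iterated bracket with at
most one entry outside $\fz$ lies in $[\fz,\g]$.

Fix a non-zero $\eta\in C_c^\infty(U)$ with $\eta\ge0$. Let $\eta_\eps=b_\eps f^\eps_{\eta,0}$
have integral $1$, so that $b_\eps\le C\eps^{-\dim\fs}$. Then $f=f^\eps_{\chi,\phi}$ satisfies
\[
f(g)=\int K(g^{-1}y,y)\,dy,\qquad\text{where }K(x,y)=f(yx^{-1})\eta_\eps(y).
\]
If $U$ is small, $K$ is supported where $x=\exp\delta_\eps X$ and $y=\exp\delta_\eps Y$ with
$X,Y$ in a small ball $U'$ independent of $\eps$. In these coordinates
\[
K(x,y)=b_\eps\,e^{-\ii\phi(\delta_\eps X)/\eps^2}e^{\ii\phi(\delta_\eps Y)/\eps^2}
\Bigl[\chi(m_\eps(Y,-X))\,e^{\ii c_\eps(Y,-X)}\eta(Y)\Bigr].
\]
The function in brackets is smooth and supported in $U'\times U'$, and each of its
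derivatives is bounded uniformly in $\eps$. Its Fourier coefficients on a fixed larger cube
therefore have bounded $\ell^1$ norm. Each term of the Fourier series, cut off to
$U'\times U'$, contributes an elementary tensor. As $\exp\delta_\eps U'$ has measure at most
$C\eps^{\dim\fs}$, the projective norm of $K$ is at most $Cb_\eps\eps^{\dim\fs}\le C$.
\end{proof}

\begin{prop}\label{p:obstruct}
If $1\le k\le d(G)$, there is a non-zero $\omega\in\Lambda^k\g_\C$ with the following property.
Let $\fz$ be any subalgebra of $\g$, and let $\phi_1,\dots,\phi_k\in\g^*$. Suppose that
$\phi_1,\dots,\phi_p$ vanish on $[\fz,\g]$, that $\phi_{p+1},\dots,\phi_{p+q}$ vanish on $\fz$,
and that $2p+q>\dim\g/\fz$. Then $\omega(\phi_1,\dots,\phi_k)=0$.
\end{prop}

\begin{proof}
Let $F$ be a non-zero alternating $k$-cocycle, and restrict it to test functions. It is
local. Indeed, if $f_0$ and $f_1$ have disjoint supports, write $f_1=\chi f_1$ with
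$\chi f_0=0$; the Leibniz rule then gives $F(f_1,\dots,f_k)(f_0)=0$. If $f_0$ is supported in a
small chart with coordinates $x_i$, extended to test functions on $G$, then
\[
F(f_1,\dots,f_k)(f_0)=\sum_{i_1,\dots,i_k}F(x_{i_1},\dots,x_{i_k})
\Bigl(f_0\frac{\partial f_1}{\partial x_{i_1}}\cdots\frac{\partial f_k}{\partial x_{i_k}}\Bigr).
\]
This holds by the Leibniz rule when $f_1,\dots,f_k$ are polynomials near the support of $f_0$,
and in general by $C^\infty$ approximation. Fix a basis $(X_i)$ of $\g$. A partition of unity
now gives distributions $T_I$, indexed by sets $I=\{i_1<\dots<i_k\}$ and not all zero, with
\[
F(f_1,\dots,f_k)(f_0)=\sum_IT_I\bigl(f_0\det(\partial_{X_{i_b}}f_a)_{a,b}\bigr).
\]
Left translations are isometric automorphisms of $\FA(G)$ that commute with the $\partial_X$.
Averaging the translates of $F$ against a test function therefore preserves boundedness, and
it replaces the $T_I$ by smooth functions. For a suitable test function these do not all
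vanish at $e$. We obtain a smooth $k$-vector field $W$, with $\omega=W(e)\ne0$, such that
\begin{equation}\label{e:W}
\Bigl|\int_Gf_0\,W(df_1,\dots,df_k)\Bigr|\le C\prod_{a=0}^k\norm{f_a}_{\FA(G)} .
\end{equation}

Suppose that $\fz$ and the $\phi_a$ are as in the statement, but
$\omega(\phi_1,\dots,\phi_k)\ne0$. Take a non-zero $\chi_0\ge0$ supported very near $0$, and
$\chi\in C_c^\infty(U)$ equal to $1$ near the support of $\chi_0$. Put
\[
f_0=f^\eps_{\chi_0,\,-\phi_1-\dots-\phi_p},\qquad
f_a=f^\eps_{\chi,\phi_a}\quad(1\le a\le p),\qquad
f_a=f^\eps_{\chi\phi_a,\,0}\quad(p<a\le p+q).
\]
For $a>p+q$ let $f_a$ be a fixed test function equal to $\phi_a\circ\log$ on $\exp U$. By
Lemma~\ref{l:test}, the right side of \eqref{e:W} is bounded as $\eps\to0$. At points $\exp Y$
near the support of $f_0$, the three kinds of function $f_a$ with $a\ge1$ equal
$e^{\ii\phi_a(Y)/\eps^2}$, $\phi_a(Y)/\eps$ and $\phi_a(Y)$ respectively. The phases cancel, so
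the left side of \eqref{e:W} is
\[
\eps^{\dim\fs-2p-q}\Bigl|\int_\g\chi_0(X)\,h(\delta_\eps X)\,dX\Bigr| .
\]
Here $h$ is a smooth function, independent of $\eps$ and $\chi_0$, and $h(0)$ is a non-zero
multiple of $\omega(\phi_1,\dots,\phi_k)$. If the support of $\chi_0$ is small enough, this
expression tends to infinity, which is a contradiction.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{t:main}]
Taking $\fz=0$ and $p=k$ in Proposition~\ref{p:obstruct} gives $d(G)\le\frac12\dim G$.

Now let $G=\SU(n)$ and $1\le k\le d(G)$, and regard $\omega$ as an element of
$\Lambda^kM_n(\C)$. For $1\le a\le n$, let $\fz$ consist of the block diagonal elements of
$\mathfrak{su}(n)$, with blocks of sizes $a$ and $n-a$, whose first block is scalar. It has
dimension $(n-a)^2$. The real and imaginary parts of $X\mapsto X_{ij}$ vanish on $[\fz,\g]$ if
$i,j\le a$, and vanish on $\fz$ if exactly one of $i,j$ is at most $a$. So $\omega$ lies in the
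span $\mathcal M$ of those monomials $e_\Gamma=\bigwedge_{(i,j)\in\Gamma}e_{ij}$ for which
\begin{equation}\label{e:count}
\#\{(i,j)\in\Gamma:i\le a\}+\#\{(i,j)\in\Gamma:j\le a\}\le2an-a^2-1\qquad(1\le a\le n).
\end{equation}
The property in Proposition~\ref{p:obstruct} is invariant under automorphisms of $\g$. Hence
$\mathcal M$ contains every conjugate of $\omega$ by a unitary matrix, and therefore, by Zariski
density, every conjugate by $\GL_n(\C)$.

Let pairs of invertible matrices act on $\Lambda^kM_n(\C)$ through the maps $X\mapsto gXh$. A
pair $(l,u)$, with $l$ lower and $u$ upper triangular, never decreases row or column indices,
and so preserves $\mathcal M$. For a dense set of pairs $(g,h)$ we can factorize $gh=lu$, and then
\[
gXh=l\,(vXv^{-1})\,u,\qquad v=l^{-1}g .
\]
It follows that $\mathcal M$ contains the whole $\GL_n(\C)\times\GL_n(\C)$-module generated by
$\omega$.

By skew Howe duality \cite[\S4.1]{Howe}, $\Lambda^kM_n(\C)$ is a direct sum of pairwise
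inequivalent irreducible modules, generated by the $e_\Gamma$ with $\Gamma$ a Young diagram of
$k$ boxes inside the $n\times n$ square. So some Young diagram $\Gamma$ satisfies
\eqref{e:count}. Let $a$ be the side of the largest square contained in $\Gamma$. Every box of
$\Gamma$ has $i\le a$ or $j\le a$, and exactly $a^2$ boxes have both. Thus the left side of
\eqref{e:count} is $k+a^2$, and
\[
k\le2a(n-a)-1\le\lfloor n^2/2\rfloor-1 .\qedhere
\]
\end{proof}

\begin{cor}\label{c:compact}
Let $G$ be a compact connected Lie group, and let $D_1,\dots,D_q$ be the dimensions of the
simple ideals of its Lie algebra. Then
\[
\sum_s\max\bigl(0,\tfrac12D_s-8D_s^{3/4}\bigr)\le d(G)\le\tfrac12\sum_sD_s .
\]
\end{cor}

\begin{proof}
In each ideal with $D_s>16^4$ choose a model as in Section~\ref{s:construct}, and apply
Theorem~\ref{t:jacobian} and \eqref{e:subgroup} to the sum of these models. For the upper
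bound, use Proposition~\ref{p:obstruct} with $\fz$ the centre of $\g$ and $p=k$.
\end{proof}

\begin{rem}
The same tools apply to some small groups. For $\SU(3)$ the polynomial
$\operatorname{tr}\mu^2$ is admissible, so gradients of functions in the Fourier algebra lie in
$L^2$, and \eqref{e:jac} holds with $k=2$. Together with $d(\SU(2))\le1$, this shows that
$d(\SU(n))\ge2$ exactly when $n\ge3$, as was guessed in \cite[\S7]{Choi}.
\end{rem}

\section{Questions for further work}\label{s:further}

For odd $n\ge3$, Theorem~\ref{t:main} gives $d(\SU(n))<\frac12(n^2-1)$. So the simplest
candidate for an exact formula, $\lfloor\frac12\dim G\rfloor$, is wrong. The term $n^{3/2}$ in
our lower bound comes from balancing two losses, of orders $n^2/m$ and $nm$, in
Section~\ref{s:matrix}, and we have no reason to think that it is sharp.

\begin{qn}
Is $\frac12\dim G-d(G)=O(\operatorname{rank}G)$ for compact simple $G$? Is
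$d(\SU(n))=\lfloor n^2/2\rfloor-1$?
\end{qn}

By \eqref{e:subgroup}, the ratio $d(G)/\dim G$ also tends to $\frac12$ for $\SO(n,q)$,
$\SU(n,q)$ and $\mathrm{Sp}(n,q)$ when $n\to\infty$ and $q=o(n)$. For split groups our argument
does not give the leading constant, since it depends both on Schur orthogonality and on
gradients being Hermitian.

\begin{qn}
Does $d(\SL(n,\R))/n^2$ converge, and to which point of $[\frac14,\frac12]$?
\end{qn}

\end{document}
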